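\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=a4paper,margin=2.2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{intro-thm}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Lm}{\mathcal{L}}
\newcommand{\Om}{\mathcal{O}}
\newcommand{\Pm}{\mathcal{P}}
\newcommand{\Fm}{\mathcal{F}}
\newcommand{\Dm}{\mathcal{D}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ehr}{Ehr}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\codim}{codim}

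\title{Short proofs of the polyhedral models for $K$-theory\\ of toric and flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pukhlikov and Khovanskii recovered the cohomology ring of a toric variety from the
volume polynomial. Recently Monin and Smirnov recovered the $K$-rings of toric and flag
varieties from Ehrhart polynomials, with shifts in place of derivatives.

We give short proofs of their results. In each case one identity expresses a class
through finitely many lattice point counts. For a smooth complete fan, projective or not,
the identity comes from integrating a rounding function against the Euler characteristic.
For a flag variety it comes from a single determinant. We also derive the formula for
Schubert classes in type $A$ from a relation between two idempotents. The equivariant and
the ordinary theory are treated together.
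\end{abstract}

\section{Introduction}

By a theorem of Pukhlikov and Khovanskii~\cite{PK2}, the relations in the cohomology ring
of a smooth projective toric variety are the differential equations satisfied by the volume
polynomial. Kaveh~\cite{Kav} proved the analogue for flag varieties, and Kiritchenko,
Smirnov and Timorin~\cite{KST} applied it to Schubert calculus. Monin and
Smirnov~\cite{MS} carried this picture over to $K$-theory. Their main result has a toric
half and a flag half, and is completed by a formula for Schubert classes. We reprove all
three statements, without using any result of~\cite{MS}.

\subsection{Discrete Pukhlikov--Khovanskii rings}

For a lattice $\Lambda$ and a commutative ring $k$, let $\Sh_k(\Lambda)$ be the group
algebra with basis $t^\mu$, $\mu\in\Lambda$. We omit $k$ when $k=\Z$. It acts on functions
from $\Lambda$ to a $k$-module by $(t^\mu\cdot f)(\lambda)=f(\lambda+\mu)$, and we study
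the quotients $\Sh_k(\Lambda)/\Ann(f)$.

Suppose that $\lambda\mapsto\Lm_\lambda$ is a homomorphism to the Picard group of a smooth
complete complex variety $X$. Define $\varphi\colon\Sh(\Lambda)\to K_0(X)$ by
$t^\lambda\mapsto[\Lm_\lambda]$, and let $f(\lambda)=\chi(\Lm_\lambda)$. Then
\begin{equation}\label{eq:basic}
(s\cdot f)(\lambda)=\chi\bigl(\varphi(s)[\Lm_\lambda]\bigr),
\qquad\text{so}\qquad \ker\varphi\subset\Ann(f).
\end{equation}
The same holds for a torus action, with the equivariant Euler characteristic $\chi_T$.
The work lies in bounding $\Ann(f)$ from above. We do this by a \emph{reproducing
formula}, which recovers the class of $s$ from finitely many values of $s\cdot f$.

\subsection{Polytope $K$-rings and toric varieties}

Let $M\simeq\Z^n$ be a lattice, and let $\Sigma$ be a smooth complete fan in $M_\R^*$ with
primitive ray generators $e_1,\dots,e_r$. The integral virtual polytopes whose support
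functions are linear on the cones of $\Sigma$ form a lattice $\Pm_\Sigma=\Z^r$. Thus
$\Sh(\Pm_\Sigma)=\Z[t_1^{\pm1},\dots,t_r^{\pm1}]$. Put $D_i=1-t_i$ and
\[
I=\Bigl\langle\,\prod_{i\in E}D_i:\ \{e_i\}_{i\in E}\text{ spans no cone of }\Sigma\Bigr\rangle,
\qquad
J=\Bigl\langle\,\prod_{i=1}^r t_i^{\langle u,e_i\rangle}-1:\ u\in M\Bigr\rangle .
\]
These are the ideals of~\cite{MS}, with $T_i=t_i^{-1}$. Let $\Ehr$ be the Ehrhart
polynomial and $\sigma$ the integer point transform, and let $Y_\Sigma$ be the toric
variety of $\Sigma$, with torus $T$.

\begin{intro-thm}[Theorems~\ref{thm:rel} and~\ref{thm:toric}]
We have $\Ann(\Ehr)=I+J$ and $\Ann(\sigma)=I$. Moreover,
\[
K_0(Y_\Sigma)\simeq\Sh(\Pm_\Sigma)/\Ann(\Ehr),\qquad
K_0^T(Y_\Sigma)\simeq\Sh(\Pm_\Sigma)/\Ann(\sigma).
\]
\end{intro-thm}

In~\cite{MS} the ideal $\Ann(\Ehr)$ is computed over $\Q$. Monomials are first made
square-free, then reduced to separatrix monomials along a Morse ordering of the cones, and
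these are shown to be independent. The comparison with $K$-theory then takes the
nondegeneracy of the Euler pairing and generation by line bundles as known. Another route
starts from the known presentation of $K_0(Y_\Sigma)$~\cite{VV,BH,San} and adds
Riemann--Roch and Poincar\'e duality. For the corresponding theory of numerical $K$-rings
see~\cite{DGM}.

We replace all these steps by the identity
\[
t^h\equiv\int \I_{P_h}(x)\,t^{\lceil x\rceil}\,d\chi(x)\pmod I,
\]
which is checked in a few lines on each maximal cone. No basis, ordering or duality theorem
is needed, and the result holds over $\Z$.

The idea of rounding is borrowed. The stratification of $M_\R/M$ by rounding functions is
due to Bondal~\cite{Bon}. Hanlon, Hicks and Lazarev~\cite{HHL} used it to resolve the
diagonal by line bundles, and our reproducing formula~\eqref{eq:repro} is a $K$-theoretic
counterpart of their resolution. The link between convex chains and $K$-theory is due to
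Morelli~\cite{Mor}. What we add is a direct proof of the formula, which involves no
complexes, and its use to compute the annihilators.

\subsection{Polyhedral models for flag varieties}

Let $G$ be a connected reductive group, $B$ a Borel subgroup and $T\subset B$ a maximal
torus. Let $\Lambda$ be the character lattice and $R$ the representation ring of $T$. Let
$S(\lambda)$ be a linear family of virtual string polytopes, with projected integer point
transform $\sigma_\pi$.

\begin{intro-thm}[Theorem~\ref{thm:flag}]
We have $K_0(G/B)\otimes\Q\simeq\Sh_\Q(\Lambda)/\Ann(\Ehr(S(\lambda)))$. If the derived
group of $G$ is simply connected, this holds over $\Z$, and
$K_0^T(G/B)\simeq\Sh_R(\Lambda)/\Ann(\sigma_\pi(S(\lambda)))$.
\end{intro-thm}

The equivariant statement in~\cite{MS} mentions neither the coefficients $R$ nor simple
connectedness. Remark~\ref{rem:hyp} shows that both are needed, and gives the version valid
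for every $G$.

Generation by line bundles and duality are classical~\cite{Ste75,KK}, and are inputs
in~\cite{MS}. We prove both at once with a B\'ezoutian determinant, a standard device for
complete intersections~\cite{SS}. The Jacobian identity that we use is also
classical~\cite{Ste65}; for diagonal classes in cohomology see~\cite{Gra}. To pass from
convex to virtual string polytopes, \cite{MS} uses Brion's theorem. Its denominators can
vanish under $\pi$, a difficulty overcome by the projected Brion theorem of Dupraz and
Monin~\cite{DM}. We use a linear recurrence instead, which has no denominators.

\subsection{Schubert classes}

For $G=\GL(n)$ one takes the Gelfand--Zetlin polytopes. Let $\Fm(w)$ be the set of Kogan
faces attached to $w\in S_n$, and let $D_\Gamma$ stand for the lattice point count of a
face $\Gamma$.

\begin{intro-thm}[Theorem~\ref{thm:schubert}]
The sum $\Dm_w=\sum_{\Gamma\in\Fm(w)}(-1)^{\codim\Gamma-\ell(w)}D_\Gamma$ represents the
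structure sheaf of the Schubert variety of codimension $\ell(w)$ indexed by $w$, in both
ordinary and equivariant $K$-theory.
\end{intro-thm}

In~\cite{MS} this is deduced by inclusion--exclusion from the formula of~\cite{KST} for
Demazure characters. We prove the alternating formula directly, by the Yang--Baxter method
in the $0$-Hecke algebra. The method is that of Fomin and Kirillov~\cite{FK}, and closely
related lattice models for Demazure atoms and characters appear in~\cite{BBBG,Yang}.

\section{Preliminaries on polytopes}

The material of this section is known; see~\cite{PK1,Bar}, and~\cite{FS} for relations in
Minkowski rings. We include proofs to show that only the existence of the Euler
characteristic is used.

\subsection{Convex chains}

Let $V$ be a finite-dimensional real vector space. By a \emph{convex chain} we mean an
integer combination of indicator functions $\I_P$ of closed convex polyhedra $P\subset V$,
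possibly unbounded. There is a unique additive functional $f\mapsto\int f\,d\chi$ on convex
chains with $\int\I_P\,d\chi=1$ for every nonempty $P$~\cite[Section~I.7]{Bar}. Chains are
closed under pointwise products. The convolution $(f*g)(z)=\int f(x)g(z-x)\,d\chi(x)$
satisfies $\I_P*\I_Q=\I_{P+Q}$, so it makes chains a commutative ring with unit $\I_0$.

For a cone $\tau\subset V^*$ let
$\tau^\vee=\{x:\langle x,y\rangle\ge0\text{ for all }y\in\tau\}$. The support function of
$P$ is $H_P(y)=\inf_{x\in P}\langle x,y\rangle$. The support function of $P+\tau^\vee$
equals $H_P$ on $\tau$ and $-\infty$ elsewhere. Hence
\begin{equation}\label{eq:absorb}
H_P|_\tau=H_Q|_\tau\quad\Longrightarrow\quad\I_P*\I_{\tau^\vee}=\I_Q*\I_{\tau^\vee}.
\end{equation}

\begin{lemma}\label{lem:cover}
Let $\tau_1,\dots,\tau_k$ be polyhedral cones covering $V^*$. For nonempty
$A\subset\{1,\dots,k\}$ put $\tau_A=\bigcap_{j\in A}\tau_j$. Then
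$\I_0=\sum_A(-1)^{|A|-1}\I_{\tau_A^\vee}$.
\end{lemma}

\begin{proof}
By inclusion--exclusion, $\I_{V^*}=\sum_A(-1)^{|A|-1}\I_{\tau_A}$. Integration gives
$1=\sum_A(-1)^{|A|-1}$, which is the claim at $x=0$. For $x\ne0$, integrate instead over
the half-space $\langle x,\cdot\rangle\le-1$. It meets $\tau_A$ exactly when
$x\notin\tau_A^\vee$, so $1=\sum_A(-1)^{|A|-1}(1-\I_{\tau_A^\vee}(x))$. Subtract the two
equalities.
\end{proof}

\begin{lemma}\label{lem:vertices}
If $P$ is a polytope with vertices $v_1,\dots,v_k$, then
$(\I_P-\I_{v_1})*\dots*(\I_P-\I_{v_k})=0$.
\end{lemma}

\begin{proof}
The cones $\tau_j=\{y:H_P(y)=\langle v_j,y\rangle\}$ cover $V^*$. By~\eqref{eq:absorb}, the
$j$th factor annihilates $\I_{\tau_A^\vee}$ whenever $j\in A$. By Lemma~\ref{lem:cover} the
product annihilates the unit $\I_0$.
\end{proof}

\subsection{Virtual polytopes and their lattice points}

Each $\I_{v_j}$ is invertible. So Lemma~\ref{lem:vertices} shows that $\I_P$ has an inverse
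of bounded support. A \emph{virtual polytope} is a formal Minkowski difference $P=P'-P''$
of polytopes. It has the support function $H_P=H_{P'}-H_{P''}$ and the chain
$\I_P=\I_{P'}*\I_{P''}^{-1}$. For $V=M_\R$ we put
\[
\Ehr(P)=\sum_{u\in M}\I_P(u),\qquad \sigma(P)=\sum_{u\in M}\I_P(u)\,e^u\in\Z[M].
\]
On integral virtual polytopes, $\Ehr$ is the polynomial extension of the lattice point
count constructed in~\cite{PK1} and used in~\cite{MS}. A \emph{linear family} is a
homomorphism from a lattice to the group of virtual polytopes.

\section{Polytope $K$-ring}

\subsection{The chain of a virtual polytope}

Let $\Sigma$ be a smooth complete fan with maximal cones $\tau_1,\dots,\tau_k$. For
$h\in\Z^r$ let $P_h\in\Pm_\Sigma$ be the virtual polytope with $H_{P_h}(e_i)=h_i$. For
$\tau\in\Sigma$ put
\[
C_\tau(h)=\{x\in M_\R:\langle x,e_i\rangle\ge h_i\text{ for all }e_i\in\tau\}.
\]
Write $P_h=P'-P''$, and choose $v$ with $\langle v,e_i\rangle=h_i$ for $e_i\in\tau$, so that
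$C_\tau(h)=v+\tau^\vee$. Applying~\eqref{eq:absorb} to $P'$ and $P''+v$ gives
\begin{equation}\label{eq:local}
\I_{P_h}*\I_{\tau^\vee}=\I_{C_\tau(h)}.
\end{equation}
Convolving Lemma~\ref{lem:cover} with $\I_{P_h}$ therefore yields
\begin{equation}\label{eq:chain}
\I_{P_h}=\sum_A(-1)^{|A|-1}\I_{C_{\tau_A}(h)}.
\end{equation}

\subsection{The rounding identity}

For $x\in M_\R$ let $\lfloor x\rfloor,\lceil x\rceil\in\Z^r$ be obtained by rounding the
entries of $(\langle x,e_1\rangle,\dots,\langle x,e_r\rangle)$ down and up. Functions with
values in $\Sh(\Pm_\Sigma)$ are integrated coefficient by coefficient.

\begin{proposition}\label{prop:round}
For every $h\in\Z^r$ we have
$\displaystyle t^h\equiv\int\I_{P_h}(x)\,t^{\lceil x\rceil}\,d\chi(x)\pmod I$.
\end{proposition}

\begin{proof}
A Laurent polynomial lies in $I$ if, for each maximal cone $\tau$, it vanishes on setting
$t_i=1$ for all $e_i\notin\tau$. Indeed, clear denominators and expand in monomials in the
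$D_i$: no monomial supported on a cone can occur.

So fix a maximal cone $\tau$, say spanned by $e_1,\dots,e_n$, and set $t_i=1$ for $i>n$.
The coordinates $x_i=\langle x,e_i\rangle$, $i\le n$, identify $M$ with $\Z^n$ and
$\tau^\vee$ with the positive orthant. The integral becomes a finite sum
$\sum_{m\in\Z^n}\gamma_m t^m$. Since $\lceil x_i\rceil\le m_i$ is equivalent to
$x_i\le m_i$, formula~\eqref{eq:local} gives
\[
\sum_{m'\le m}\gamma_{m'}=\int\I_{P_h}(x)\,\I_{\tau^\vee}(m-x)\,d\chi(x)=\I_{C_\tau(h)}(m)
=\begin{cases}1,& m\ge(h_1,\dots,h_n),\\ 0&\text{otherwise.}\end{cases}
\]
Taking differences in each coordinate, we get
$\sum\gamma_mt^m=t_1^{h_1}\cdots t_n^{h_n}$.
\end{proof}

\subsection{Generators and relations}

\begin{theorem}\label{thm:rel}
In $\Sh(\Pm_\Sigma)$ we have $\Ann(\sigma)=I$ and $\Ann(\Ehr)=I+J$.
\end{theorem}

\begin{proof}
The function $h\mapsto\I_{C_\tau(h)}$ is annihilated by $D_i$ if $e_i\notin\tau$. For every
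$\tau$, each generator of $I$ has such a factor. By~\eqref{eq:chain}, $I$ annihilates
$\sigma$ and $\Ehr$. The ideal $J$ annihilates $\Ehr$ because lattice translations preserve
it.

For the converse, embed $\Z[M]$ in $\Sh(\Pm_\Sigma)$ by
$e^u\mapsto\prod_i t_i^{\langle u,e_i\rangle}$. For $u\in M$ and $x\in M_\R$ we have
\[
t^{\lceil x+u\rceil}=e^u\,t^{\lceil x\rceil},\qquad
\I_{P_h}(x+u)=\I_{P_{h-\lfloor x\rfloor}}(u).
\]
The second equality holds term by term in~\eqref{eq:chain}, because
$h_i-\langle u,e_i\rangle$ is an integer. Now cut the integral of
Proposition~\ref{prop:round} into integrals over the translates $\Pi+u$ of a half-open
fundamental parallelepiped $\Pi$ of $M$. Summing over $u$ gives
\[
t^h\equiv\int_\Pi\sigma(P_{h-\lfloor x\rfloor})\,t^{\lceil x\rceil}\,d\chi(x)
=\sum_{a,b\in\Z^r}c_{ab}\,\sigma(P_{h+a})\,t^b\pmod I.
\]
Here $c_{ab}$ is the integral of the indicator function of
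$\{x\in\Pi:\lfloor x\rfloor=-a,\ \lceil x\rceil=b\}$. These integers do not depend on $h$,
and almost all are zero. By linearity, every $s\in\Sh(\Pm_\Sigma)$ satisfies
\begin{equation}\label{eq:repro}
s\equiv\sum_{a,b}c_{ab}\,(s\cdot\sigma)(a)\,t^b\pmod I,\qquad
s\equiv\sum_{a,b}c_{ab}\,(s\cdot\Ehr)(a)\,t^b\pmod{I+J}.
\end{equation}
The second congruence follows from the first, since $e^u\equiv1\pmod J$. Thus
$s\cdot\sigma=0$ implies $s\in I$, and $s\cdot\Ehr=0$ implies $s\in I+J$.
\end{proof}

The statement over $\Q$ follows by clearing denominators.

\begin{example}
Let $e_1=1$ and $e_2=-1$, so that $P_h=[h_1,-h_2]$. The set $\Pi=[0,1)$ consists of a point
and an open interval, with integrals $1$ and $-1$. The formula reads
$t^h\equiv\sigma(P_h)-\sigma(P_{h+(0,1)})\,t_1$ modulo $D_1D_2$.
\end{example}

\section{Polyhedral models for $K$-theory}

For a closed invariant subset $Z\subset X$, the sequence
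$K_0^T(Z)\to K_0^T(X)\to K_0^T(X\setminus Z)\to0$ of Grothendieck groups of coherent
sheaves is exact, and likewise without $T$~\cite[Chapter~5]{CG}. For a $T$-orbit or a
Schubert cell, the structure sheaf generates $K_0^T$ over $K_0^T(\mathrm{pt})$ and $K_0$
over $\Z$. By induction, the structure sheaves of orbit closures generate both groups for a
toric variety, and those of Schubert varieties do so for $G/B$.

\subsection{$K$-ring of a toric variety}

Let $Y_1,\dots,Y_r$ be the invariant prime divisors of $Y_\Sigma$, and let
$\Lm_h=\Om(-\sum h_iY_i)$. The sections of $\Lm_h$ over the affine chart $U_\tau$ have a
basis of characters $u\in C_\tau(h)\cap M$. We give the section $u$ the weight $e^u$.

\begin{theorem}\label{thm:toric}
The map $\varphi\colon t^h\mapsto[\Lm_h]$ induces isomorphisms
\[
\Sh(\Pm_\Sigma)/\Ann(\sigma)\simeq K_0^T(Y_\Sigma),\qquad
\Sh(\Pm_\Sigma)/\Ann(\Ehr)\simeq K_0(Y_\Sigma).
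\]
It sends $\prod_{e_i\in\tau}D_i$ to the structure sheaf of the orbit closure of
$\tau\in\Sigma$.
\end{theorem}

\begin{proof}
The divisors $Y_i$ meet transversally. By the Koszul complex,
$\varphi(\prod_{i\in E}D_i)$ is the class of the structure sheaf of $\bigcap_{i\in E}Y_i$.
This proves the last claim and shows that $I\subset\ker\varphi$. Also,
$\varphi(\prod t_i^{\langle u,e_i\rangle})$ is the trivial line bundle of weight $e^u$.
Hence $\varphi$ is onto in both theories, and $J\subset\ker\varphi$ in the ordinary one.

Consider the \v{C}ech complex of $\Lm_h$ for the cover $U_{\tau_1},\dots,U_{\tau_k}$. The
Euler characteristic of its part of weight $e^u$ is the right side of~\eqref{eq:chain},
evaluated at $u$. So $\chi_T(\Lm_h)=\sigma(P_h)$ and $\chi(\Lm_h)=\Ehr(P_h)$.
Now~\eqref{eq:basic} and Theorem~\ref{thm:rel} give
$I\subset\ker\varphi\subset\Ann(\sigma)=I$ in the equivariant theory, and
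$I+J\subset\ker\varphi\subset\Ann(\Ehr)=I+J$ in the ordinary one.
\end{proof}

\subsection{A reproducing formula for $G/B$}

Let $X=G/B$, let $W$ be the Weyl group, and write $R=\Z[\Lambda]$ with basis $e^\lambda$.
To avoid dual characters, we call the roots of $B$ negative and put
$\Lm_\lambda=G\times^B\C_\lambda$. Let $\xi|_w\in R$ be the restriction of
$\xi\in K_0^T(X)$ to the fixed point $wB$. Then $[\Lm_\lambda]|_w=e^{w\lambda}$, and the
fixed point formula~\cite[Chapters~5 and~6]{CG} reads
\begin{equation}\label{eq:AB}
\chi_T(\xi)=\sum_{w\in W}\frac{\xi|_w}{w(\delta)},\qquad
\delta=\prod_{\alpha>0}(1-e^{-\alpha}).
\end{equation}
A class is determined by its restrictions. Indeed, the restrictions of the Schubert
structure sheaves form a triangular matrix with nonzero diagonal over the domain $R$.

\begin{proposition}\label{prop:bezout}
If the derived group of $G$ is simply connected, there are integers $c_{ab}$, almost all
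zero, such that
\begin{equation}\label{eq:reproflag}
\xi=\sum_{a,b\in\Lambda}c_{ab}\,\chi_T\bigl(\xi[\Lm_a]\bigr)\,[\Lm_b]
\qquad\text{for all }\xi\in K_0^T(X).
\end{equation}
The same formula holds in $K_0(X)$, with $\chi$ in place of $\chi_T$.
\end{proposition}

\begin{proof}
By hypothesis the simple coroots extend to a basis of the cocharacter lattice. Let
$\omega_1,\dots,\omega_n$ be the dual basis of $\Lambda$. Put $\rho=\sum\omega_i$ and
$m_i=\sum_{\mu\in W\omega_i}e^\mu$, and let $\partial_j$ be the derivation of $R$ that
multiplies $e^\lambda$ by the $j$th coordinate of $\lambda$. The Jacobian
\[
\det(\partial_jm_i)=\sum_{\mu_i\in W\omega_i}\det(\mu_1,\dots,\mu_n)\,e^{\mu_1+\dots+\mu_n}
\]
is anti-invariant under $W$. It contains $e^\rho$ with coefficient $1$. For its other
exponents $\mu$, the difference $\mu-\rho$ is a nonzero sum of negative roots and hence not
dominant, so $\mu$ is not strictly dominant. The Jacobian therefore equals
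$\sum_w(-1)^{\ell(w)}e^{w\rho}$, which is $e^\rho\delta$ by Weyl's denominator formula.

The elements $e^{\omega_j}\otimes e^{-\omega_j}-1$ generate the kernel of the
multiplication $R\otimes R\to R$. So we can write
\[
m_i\otimes1-1\otimes m_i=\sum_j\beta_{ij}\,(e^{\omega_j}\otimes e^{-\omega_j}-1).
\]
Applying $\partial_j\otimes1$ shows that multiplication sends $\beta_{ij}$ to
$\partial_jm_i$. Define the $c_{ab}$ by
$(e^{-\rho}\otimes1)\det(\beta_{ij})=\sum c_{ab}\,e^a\otimes e^b$.

For $w,v\in W$ apply the homomorphism $f\otimes g\mapsto w(f)v(g)$. It kills
$m_i\otimes1-1\otimes m_i$, so the image of the matrix $(\beta_{ij})$ annihilates the
vector $(e^{w\omega_j-v\omega_j}-1)_j$. This vector is nonzero if $w\ne v$. Consequently
\[
\sum_{a,b}c_{ab}\,e^{wa+vb}=\begin{cases}v(\delta),&w=v,\\0,&w\ne v.\end{cases}
\]
By~\eqref{eq:AB}, the right side of~\eqref{eq:reproflag} restricts to $\xi|_v$ at every
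$v$. This proves~\eqref{eq:reproflag}. The last claim follows because the forgetful map
$K_0^T(X)\to K_0(X)$ is onto.
\end{proof}

\subsection{Polyhedral model for $K$-theory of $G/B$}

Let $\pi\colon\Lambda\oplus\Z^N\to\Lambda$ be a homomorphism. For a linear family
$P_\lambda$ in $\R^N$ put
\[
\sigma_\pi(P_\lambda)=\sum_{x\in\Z^N}\I_{P_\lambda}(x)\,e^{\pi(\lambda,x)}.
\]

\begin{lemma}\label{lem:extend}
Let $C\subset\Lambda_\R$ be a nonempty open convex cone. Let $P^1_\lambda,\dots,P^m_\lambda$
be linear families that are convex rational polytopes for $\lambda\in C\cap\Lambda$. Let
$\xi\in K_0^T(X)$ and $n_1,\dots,n_m\in\Z$. If
$\chi_T(\xi[\Lm_\lambda])=\sum_jn_j\,\sigma_\pi(P^j_\lambda)$ holds on $C\cap\Lambda$, then
it holds on all of $\Lambda$.
\end{lemma}

\begin{proof}
Choose $\mu\in C\cap\Lambda$ so divisible that all $P^j_\mu$ are lattice polytopes. Let
$v_1,\dots,v_k$ be the vertices of $P^j_\mu$. Convolve the relation of
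Lemma~\ref{lem:vertices} for $P^j_\mu$ with $\I_{P^j_\lambda}$, and sum over $x\in\Z^N$
with weights $e^{\pi(\lambda+k\mu,x)}$. This shows that $\prod_i(t^\mu-e^{\pi(\mu,v_i)})$
annihilates $\sigma_\pi(P^j_\lambda)$. By~\eqref{eq:AB}, $\prod_w(t^\mu-e^{w\mu})$
annihilates $\chi_T(\xi[\Lm_\lambda])$.

So the difference $F$ of the two sides is annihilated by a polynomial in $t^\mu$ whose
constant term is a unit of $R$. That is, $F(\lambda)$ is always an $R$-linear combination of
$F(\lambda+\mu),F(\lambda+2\mu),\dots$. For large $l$ we have $\lambda+l\mu\in C$, so
$F(\lambda+l\mu)=0$. Descending induction on $l$ gives $F(\lambda)=0$.
\end{proof}

Fix a reduced word $s_{i_1}\cdots s_{i_N}$ for the longest element $w_0$, and let
$\pi(\lambda,x)=\lambda-\sum_kx_k\alpha_{i_k}$. For dominant $\lambda$, the string polytope
$S(\lambda)\subset\R^N$ is rational, and $\sigma_\pi(S(\lambda))$ is the character of the
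irreducible module $V(\lambda)$~\cite{Lit}. The dominant chamber is subdivided into finitely
many cones on which $S$ is Minkowski additive~\cite[Proposition~1.4]{KV}. As in~\cite{MS},
we fix one of full dimension and extend $S$ from it to a linear family on $\Lambda$.

\begin{theorem}\label{thm:flag}
The map $\varphi\colon t^\lambda\mapsto[\Lm_\lambda]$ induces an isomorphism
\[
\Sh_\Q(\Lambda)/\Ann\bigl(\Ehr(S(\lambda))\bigr)\simeq K_0(X)\otimes\Q .
\]
If the derived group of $G$ is simply connected, it also induces isomorphisms
\[
\Sh(\Lambda)/\Ann\bigl(\Ehr(S(\lambda))\bigr)\simeq K_0(X),\qquad
\Sh_R(\Lambda)/\Ann\bigl(\sigma_\pi(S(\lambda))\bigr)\simeq K_0^T(X).
\]
\end{theorem}

\begin{proof}
By~\eqref{eq:AB} and Weyl's character formula,
$\chi_T(\Lm_\lambda)=\sigma_\pi(S(\lambda))$ on the chosen cone. By
Lemma~\ref{lem:extend} this holds for all $\lambda$, and hence so does
$\chi(\Lm_\lambda)=\Ehr(S(\lambda))$.

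In the simply connected case, Proposition~\ref{prop:bezout} shows that $\varphi$ is onto in
both theories. Together with~\eqref{eq:basic}, it also shows that $\ker\varphi$ is the
annihilator.

In general, take a central isogeny $\widetilde G\to G$ such that $\widetilde G$ has simply
connected derived group. The flag variety is unchanged, and $\Lambda$ has finite index $k$
in the character lattice $\widetilde\Lambda$. For $\lambda\in\widetilde\Lambda$ the class
$[\Lm_\lambda]-1$ is nilpotent in $K_0(X)$. So the binomial series
$(1+([\Lm_{k\lambda}]-1))^{1/k}$ expresses $[\Lm_\lambda]$ as a polynomial in
$[\Lm_{k\lambda}]$ with rational coefficients. Thus $\varphi$ is onto over $\Q$. If $s$ is
in the annihilator, then $\chi(\varphi(s)\eta)=0$ for all $\eta$, and
Proposition~\ref{prop:bezout} for $\widetilde G$ gives $\varphi(s)=0$.
\end{proof}

\begin{remark}\label{rem:hyp}
Both provisos in the equivariant statement are needed already for $X=\mathbb P^1$. The
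class of the point $B$ has restrictions $(1-e^{-\alpha},0)$. It is not in the image of
$\Sh_\Q(\Lambda)$, whose classes have restrictions of the form $(f,s_\alpha f)$. For
$G=\mathrm{PGL}(2)$ it is not even in the image of $\Sh_R(\Lambda)\otimes\Q$, whose classes
have restrictions congruent modulo $1-e^{2\alpha}$.

For arbitrary $G$, the kernel of $\widetilde G\to G$ acts trivially on $X$. So
$K_0^{\widetilde T}(X)$ is graded by $\widetilde\Lambda/\Lambda$, with $K_0^T(X)$ in degree
zero and $e^\nu[\Lm_\lambda]$ in degree $\nu+\lambda$. Take degree zero in the theorem for
$\widetilde G$. It follows that $K_0^T(X)$ is the span of the operators $e^\nu t^\lambda$
with $\nu,\lambda\in\widetilde\Lambda$ and $\nu+\lambda\in\Lambda$, modulo the annihilator
of $\sigma_\pi(S(\lambda))$.
\end{remark}

\section{Full flag varieties of type $A$}

\subsection{Kogan faces and Schubert classes}

Let $G=\GL(n)$, with $B$ lower triangular and $R=\Z[y_1^{\pm1},\dots,y_n^{\pm1}]$. For
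$\lambda_1>\dots>\lambda_n$ put $x_{0j}=\lambda_{n+1-j}$. The Gelfand--Zetlin polytope
$GZ(\lambda)$ is given by
\[
x_{i-1,j}\le x_{ij}\le x_{i-1,j+1}\qquad(i,j\ge1,\ i+j\le n).
\]
It is Minkowski additive in $\lambda$. The weight of a lattice point is
$e^{\pr(\lambda,x)}=\prod_iy_i^{|x_{i-1}|-|x_i|}$, where $|x_i|$ is the sum of row $i$ and
$|x_n|=0$.

A set $E$ of pairs $(i,j)$ defines a \emph{Kogan face} $\Gamma$, of codimension $|E|$, by
the equations $x_{ij}=x_{i-1,j}$ for $(i,j)\in E$. This face minimizes
$\sum_E(x_{ij}-x_{i-1,j})$, whose linear part does not depend on $\lambda$. So it is also
additive in $\lambda$, and extends to a linear family $\Gamma_\lambda$.

Give the pair $(i,j)$ the letter $s_{i+j-1}$. Read $E$ by decreasing $i$, and within a row
by increasing $j$. Let $\Fm(w)$ be the set of Kogan faces whose word has Demazure product
$w$. (This product is formed from left to right, skipping the letters that would decrease
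the length.) Put
\[
Z_w(\lambda)=\sum_{\Gamma\in\Fm(w)}(-1)^{\codim\Gamma-\ell(w)}\,\sigma_\pr(\Gamma_\lambda).
\]
Let $\Om_w$ be the structure sheaf of the Schubert variety $\overline{Bww_0B/B}$, which has
codimension $\ell(w)$. The indexing and the signs are those of the table and the
computations for $\GL(3)$ in~\cite{MS}; the general statement there is printed with
dimensions in place of codimensions.

\begin{theorem}\label{thm:schubert}
For all $w\in S_n$ and $\lambda\in\Z^n$ we have
$\chi_T([\Om_w][\Lm_\lambda])=Z_w(\lambda)$.
\end{theorem}

For $w=1$ this says $\chi_T(\Lm_\lambda)=\sigma_\pr(GZ(\lambda))$, so
Theorem~\ref{thm:flag} holds with $GZ$ in place of $S$. By~\eqref{eq:basic}, the operators
representing $[\Om_w]$ are then exactly those that take $\sigma_\pr(GZ(\lambda))$ to
$Z_w(\lambda)$, and likewise in ordinary $K$-theory after setting $y_i=1$. This is the
meaning of the assertion that $\Dm_w$ is well defined and represents $[\Om_w]$.

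We use the Demazure character formula~\cite[Section~3.3]{BK} in the following form. For
dominant $\lambda$, the characters $\kappa_w=\chi_T([\Om_w][\Lm_\lambda])$ satisfy
\begin{equation}\label{eq:demazure}
\kappa_{w_0}=y^\lambda,\qquad
\kappa_{s_iw}=\frac{y_i\,\kappa_w-y_{i+1}\,s_i(\kappa_w)}{y_i-y_{i+1}}
\quad\text{if }s_iw<w.
\end{equation}

\subsection{A relation between two idempotents}

Below, an exponent $[\,\cdot\,]$ is $1$ if the condition holds and $0$ otherwise.

\begin{lemma}\label{lem:YB}
Let $f,g$ be idempotents with $fgf=gfg$, and let $p,q$ be central. For $d\ge0$ put
$\Phi(p,q)=\sum_{k=0}^dp^{d-k}q^k\,g^{[k=d]}f^{[k=0]}$. Then
\[
\bigl(p-(p-q)f\bigr)\,\Phi(p,q)=\Phi(q,p)\,\bigl(p-(p-q)g\bigr).
\]
\end{lemma}

\begin{proof}
For $d=0$ we have $\Phi=gf$, and the claim follows from $fgf=gfg$. For $d>0$ we have
$\Phi(p,q)=p^df+q^dg+c$, where $c$ is symmetric in $p,q$ and $(p-q)c=p^dq-pq^d$. Both sides
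expand to $pq^d(f+g)-(p-q)q^dfg+pc$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schubert}]
By Lemma~\ref{lem:extend} we may assume $\lambda_1>\dots>\lambda_n$. It suffices to show
that the $Z_w$ satisfy~\eqref{eq:demazure}. The only face in $\Fm(w_0)$ is the vertex
$x_{ij}=x_{0j}$, so $Z_{w_0}=y^\lambda$.

The $0$-Hecke algebra over $R$ has generators $u_1,\dots,u_{n-1}$, subject to the braid and
commutation relations of $S_n$ and to $u_i^2=-u_i$. It has a basis $u_w$, $w\in S_n$. A word
of length $k$ with Demazure product $w$ evaluates to $(-1)^{k-\ell(w)}u_w$. The elements
$\theta_i=1+u_i$ are idempotents and satisfy the same braid and commutation relations.
Expanding each $\theta_i$ as $1+u_i$ shows that
\[
Z:=\sum_wZ_wu_w=\sum_{x\in GZ(\lambda)\cap\Z^N}e^{\pr(\lambda,x)}A_{n-1}\cdots A_1,
\qquad A_i=\prod_{j=1}^{n-i}\theta_{i+j-1}^{[x_{ij}=x_{i-1,j}]}.
\]
All products over $j$ are taken in increasing order, and $A_n=1$.

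Fix $i<n$, and put $m=n-i$, $p=y_i$, $q=y_{i+1}$. Group together the lattice points that
agree outside row $i$. Within a group, the entries $x_{ij}$ range independently over the
intervals $[a_j,b_j]$, where $a_1=x_{i-1,1}$, $b_m=x_{i-1,m+1}$ and
\[
b_j=\min(x_{i+1,j},x_{i-1,j+1}),\qquad a_{j+1}=\max(x_{i+1,j},x_{i-1,j+1})
\qquad(1\le j<m).
\]
In particular $\sum_j(a_j+b_j)=|x_{i-1}|+|x_{i+1}|$. So the weight of $x$ is
$\prod_jp^{b_j-x_{ij}}q^{x_{ij}-a_j}$ times a monomial that is constant on the group and
symmetric in $p,q$.

Put $f_1=\theta_i$ and $f_{m+1}=1$. For $1\le j<m$ put $f_{j+1}=\theta_{i+j}$ if
$x_{i+1,j}\le x_{i-1,j+1}$, and $f_{j+1}=1$ otherwise. In the second case neither
$x_{ij}=x_{i+1,j}$ nor $x_{i,j+1}=x_{i-1,j+1}$ can hold. Hence in both cases
\[
A_{i+1}A_i=\prod_{j=1}^mf_{j+1}^{[x_{ij}=b_j]}\ \prod_{j=1}^mf_j^{[x_{ij}=a_j]}
=\prod_{j=1}^m\Bigl(f_{j+1}^{[x_{ij}=b_j]}f_j^{[x_{ij}=a_j]}\Bigr),
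\]
where we used that $f_j$ commutes with $f_k$ for $k\ge j+2$. The $j$th factor depends only
on $x_{ij}$. So the group contributes to $Z$ a symmetric monomial times
\[
A_{n-1}\cdots A_{i+2}\;\Phi_1(p,q)\cdots\Phi_m(p,q)\;A_{i-1}\cdots A_1,
\]
where $\Phi_j$ is as in Lemma~\ref{lem:YB} with $f=f_j$, $g=f_{j+1}$ and $d=b_j-a_j$. The
hypothesis $fgf=gfg$ also holds when $f$ or $g$ equals $1$.

Multiply on the left by $p-(p-q)\theta_i$. This factor commutes with
$A_{n-1},\dots,A_{i+2}$. By Lemma~\ref{lem:YB} it then passes through
$\Phi_1,\dots,\Phi_m$, exchanging $p$ and $q$ in each, and becomes $p-(p-q)f_{m+1}=q$.
Summing over the groups gives
\[
pZ-q\,s_i(Z)=(p-q)\,\theta_iZ,
\]
where $s_i$ acts on coefficients. Finally, $\theta_iu_v$ equals $u_v+u_{s_iv}$ if $s_iv>v$,
and $0$ otherwise. So for $s_iw<w$ the coefficient of $u_w$ in $\theta_iZ$ is $Z_{s_iw}$.
Comparing coefficients of $u_w$ gives~\eqref{eq:demazure} for the $Z_w$.
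\end{proof}

\begin{example}
Let $n=3$, $a=\lambda_2-\lambda_3$ and $b=\lambda_1-\lambda_2$. The set $\Fm(s_1)$ consists
of the facet $x_{11}=\lambda_3$. It contains $\sum_{k=0}^b(a+k+1)=(b+1)(a+\frac b2+1)$
lattice points. Applying~\eqref{eq:demazure} along $w_0>s_2s_1>s_1$ and setting $y_i=1$
gives the same sum.
\end{example}

\end{document}
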